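\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\F}{\mathbb F}

\title{Halving the gap in the hypergraph bipartite Tur\'an problem\\ for odd uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K^{(r)}_{s,t}$ be the $r$-uniform hypergraph obtained from $K_{s,t}$ by replacing the vertices on the side of size $t$ with disjoint $(r-1)$-sets. Brada\v{c}, Gishboliner, Janzer and Sudakov showed that its Tur\'an number has order $n^{r-\frac1{s-1}}$ when $r\ge4$ is even and $t\gg s$. For odd $r$ and $s\ge3$, Ma and Yang lowered the exponent by $\frac1{6(s+2)^2}$ and asked for the optimal saving.

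We determine this saving up to a factor of two. For all odd $r\ge3$ and all $s\ge3$ we prove that
\[
\Omega\big(n^{r-\frac2s}\big)\le \ex(n,K^{(r)}_{s,t})\le n^{r-\frac1{s-1}-\frac{s-2}{2s(s-1)}}(\log n)^{O(1)},
\]
where the upper bound holds for every $t$ and the lower bound for $t\ge t_0(s)$. The upper exponent lies exactly halfway between $r-\frac1{s-1}$ and $r-\frac2s$. For $r=3$, where Mubayi and Verstra\"ete conjectured that the lower bound is tight, we get slightly beyond halfway.
\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,H)$ of an $r$-uniform hypergraph $H$ is the largest size of an $n$-vertex $r$-uniform hypergraph with no copy of $H$. When $H$ is $r$-partite, this number is polynomially smaller than $n^r$, and the basic problem is to find its exponent.

We study this problem for a family introduced by Mubayi and Verstra\"ete \cite{MV}. Take an $s$-set $Y$ and $(r-1)$-sets $X_1,\dots,X_t$, all pairwise disjoint. The edges of $K^{(r)}_{s,t}$ are the $st$ sets $X_i\cup\{y\}$ with $1\le i\le t$ and $y\in Y$. The family grew out of a question of Erd\H{o}s \cite{E} on generalized four-cycles, for which F\"uredi \cite{F} found the order of magnitude; see \cite{HMY,Z} for the recent solution of the Erd\H{o}s--F\"uredi conjecture on that question. The case $s=2$ was studied further in \cite{EJM}. Here we are concerned with $s\ge3$.

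Mubayi and Verstra\"ete proved that $\ex(n,K^{(3)}_{s,t})=O(n^{3-1/s})$, and that $\ex(n,K^{(3)}_{s,t})=\Omega(n^{3-2/s})$ if $t>(s-1)!$. They conjectured that $3-2/s$ is the correct exponent for all $t\ge s$. Xu, Zhang and Ge \cite{XZG} later proposed the exponent $r-2/s$ for every uniformity. Brada\v{c}, Gishboliner, Janzer and Sudakov \cite{BGJS} proved the general bound
\[
\ex(n,K^{(r)}_{s,t})=O_{s,t}\big(n^{r-\frac1{s-1}}\big)
\]
and showed that it is attained for even $r\ge4$ and $t>(s-1)!$. This refutes the conjecture of \cite{XZG} for even $r$. For $r=3$, on the other hand, they improved the exponent by an amount of order $s^{-5}$. Ma and Yang \cite{MY} then showed that for every odd $r\ge 3$ and every $s\ge3$,
\begin{equation}\label{eq:eps}
\ex(n,K^{(r)}_{s,t})=O_{r,s,t}\big(n^{r-\frac1{s-1}-\varepsilon}\big)\qquad\text{for all }t,
\end{equation}
with $\varepsilon=\frac1{6(s+2)^2}$, and asked for the best possible $\varepsilon$. To our knowledge, theirs is the strongest upper bound so far for every odd $r$.

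The conjectured exponent corresponds to $\varepsilon=\frac2s-\frac1{s-1}=\frac{s-2}{s(s-1)}$, which has order $1/s$. Our main result gives half of this value.

\begin{thm}\label{thm:main}
Let $r\ge3$ be odd, let $s\ge3$ and let $t\ge1$. There is a constant $C=C(r,s,t)$ such that, for all sufficiently large $n$,
\[
\ex(n,K^{(r)}_{s,t})\le n^{r-\frac1{s-1}-\frac{s-2}{2s(s-1)}}(\log n)^C.
\]
For $r=3$ we have the stronger bound
\[
\ex(n,K^{(3)}_{s,t})\le n^{3-\frac2s+\frac{(s-1)(s-2)}{s(2(s-1)^2+1)}}(\log n)^C.
\]
\end{thm}

For example, the upper bound on the exponent of $\ex(n,K^{(3)}_{3,t})$ drops from $\frac52-\frac1{150}\approx2.493$ to $\frac{65}{27}\approx2.407$. The conjectured value is $\frac73$.

Our second result extends the lower bound of Mubayi and Verstra\"ete to all odd uniformities. We are not aware of an earlier construction of this size for odd $r\ge5$.

\begin{thm}\label{thm:lower}
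For every $s\ge3$ there is $t_0=t_0(s)$ such that, for all odd $r\ge3$ and all $t\ge t_0$,
\[
\ex(n,K^{(r)}_{s,t})=\Omega_{r,s}\big(n^{r-\frac2s}\big).
\]
\end{thm}

Let $\varepsilon^*(r,s)$ be the supremum of those $\varepsilon$ for which \eqref{eq:eps} holds. The two theorems give
\[
\frac{s-2}{2s(s-1)}\le\varepsilon^*(r,s)\le\frac{s-2}{s(s-1)}\qquad\text{for all odd $r\ge3$ and all $s\ge3$.}
\]
In particular, parity affects the exponent already in its leading term in $1/s$. For large $s$ and $t\gg s$, the extremal edge density is $n^{-(1+o(1))/s}$ if $r\ge 4$ is even, and at most $n^{-(3/2+o(1))/s}$ if $r$ is odd. We do not settle the Mubayi--Verstra\"ete conjecture, which asks for the remaining factor of two when $r=3$.

Section~\ref{sec:prelim} fixes notation and sketches the argument. Section~\ref{sec:main} states four lemmas and derives Theorem~\ref{thm:main} from them, and Section~\ref{sec:lemmas} proves the lemmas. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:remarks} discusses what remains open.

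\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

In Sections~\ref{sec:prelim}--\ref{sec:lemmas}, the integers $r\ge3$, $s\ge3$ and $t\ge1$ are fixed and $n$ is sufficiently large. We write $A\lesssim B$, or $B\gtrsim A$, if $A\le B(\log n)^C$ for a constant $C$ depending only on $r,s,t$. When this notation occurs in the hypotheses of a lemma, the constants in its conclusion may depend on those in the hypotheses. Each lemma is applied a bounded number of times.

We identify a hypergraph with its edge set, and a one-element set with its element. Let $\cG$ be a $K^{(r)}_{s,t}$-free $r$-partite $r$-uniform hypergraph with parts $V_1,\dots,V_r$ of size $n$. For $K\subseteq[r]=\{1,\dots,r\}$ put $V_K=\bigcup_{k\in K}V_k$. Define $p$, $D$ and $m$ by
\begin{equation}\label{eq:parameters}
|\cG|=pn^r,\qquad D=pn,\qquad m=p^sn^2,\qquad\text{so that}\quad D^s=mn^{s-2}.
\end{equation}
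The conjectured bound is $m=O(1)$. We assume throughout that $m\ge1$, which gives $D\ge n^{1/3}$.

Let $\cH\subseteq\cG$. For a vertex set $R$, let $N_\cH(R)=\{e\setminus R:R\subseteq e\in\cH\}$ and $d_\cH(R)=|N_\cH(R)|$. Let $\cT_j(\cH)=\{e\setminus V_j:e\in\cH\}$. If $v_1,\dots,v_\ell$ belong to a part that $R$ does not meet, put
\[
N_\cH(R;v_1,\dots,v_\ell)=\bigcap_{a=1}^{\ell}N_\cH(R\cup\{v_a\}).
\]

An \emph{$s$-tuple} is a sequence $S$ of $s$ distinct vertices from one part. Its common link $N_\cG(\emptyset;S)$ has no $t$ pairwise disjoint members, so the union of a maximal matching is a vertex cover of size less than $rt$. Following \cite{MY}, we fix such a cover for each $S$ and call its vertices the \emph{roots} of $S$. Thus
\begin{equation}\label{eq:roots}
\text{every $s$-tuple has fewer than $rt$ roots.}
\end{equation}
Moreover, for a vertex $x$ outside the part containing $S$,
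\begin{equation}\label{eq:forced}
\text{if }\ |N_\cG(x;S)|\ge rtn^{r-3},\ \text{ then $x$ is a root of $S$.}
\end{equation}
Indeed, if $x$ is not a root, then each $(r-2)$-set in $N_\cG(x;S)$ contains a root, and no vertex lies in more than $n^{r-3}$ of these sets.

Finally, if nonnegative integers $a_1,\dots,a_N$ have mean $a\ge2s$, then the convexity of $z\mapsto\max\{z-s,0\}^s$ gives
\begin{equation}\label{eq:convex}
\sum_{i=1}^Na_i(a_i-1)\cdots(a_i-s+1)\ge N(a/2)^s.
\end{equation}

\subsection{Proof sketch}

We keep the outer structure of the proof of Ma and Yang \cite{MY}. One regularizes the degrees, records for each part $V_j$ a part $V_{\varphi(j)}$ containing the roots of many of its $s$-tuples, and uses the parity of $r$ to find distinct $j,i,k$ with $\varphi(j)=i$ and $\varphi(i)=k$. Such a path is then played off against \eqref{eq:roots}. The improvement comes from the analysis of the path.

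Suppose for simplicity that $r=3$ and that all pair degrees are about $D$. Since $\varphi(j)=i$, a typical $s$-tuple in the neighbourhood of a pair $\{x,y\}$, with $x\in V_i$ and $y\in V_k$, has about $m$ or more common neighbours in the link of $x$. Intersect the neighbourhoods of its vertices one at a time. The size falls from $D$ to at least $m$ in $s-1$ steps, so some step retains a proportion $\lambda=(m/D)^{1/(s-1)}$. Stopping just before that step gives a set $A\subseteq V_k$ such that many neighbours of $\{x,y\}$ are each joined to a $\lambda$-proportion of $A$ in the link of $x$. This is a form of dependent random choice \cite{FS}. After the other neighbours are discarded, \emph{every} large subset of the neighbourhood of $\{x,y\}$ has a proportion about $\lambda^{s-1}$ of its $s$-tuples rooted at $x$.

We then apply this to common neighbourhoods in the link of $y$. Together with \eqref{eq:roots}, it shows that the number of copies of $K_{\ell,s}$ in these links grows by a factor of at most about $\lambda^{1-s}$ when $\ell$ increases by one. But $\varphi(i)=k$ forces these links to contain many copies of $K_{s,s}$. The comparison yields $\lambda^{s-1}m\lesssim1$, that is, $m^2\lesssim D$. Allowing different degrees in the different directions weakens this slightly, to the bounds in Theorem~\ref{thm:main}.

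\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with a standard dyadic regularization.

\begin{lem}\label{lem:regular}
There are $\cH_0\subseteq\cG$ with $|\cH_0|\gtrsim|\cG|$ and numbers $D_j=\theta_jD$ with $\theta_j\gtrsim1$ such that, for every $j\in[r]$,
\[
d_\cG(T)\le D_j\ \text{ for all }T\in\cT_j(\cH_0),\qquad\text{and}\qquad|\cT_j(\cH_0)|\le2|\cG|/D_j.
\]
\end{lem}

Fix these objects and put $m_j=\theta_j^{s-1}m$, so that $m_j\gtrsim m$. A hypergraph $\cH$ is \emph{large} if $\cH\subseteq\cH_0$ and $|\cH|\gtrsim|\cG|$.

\begin{dfn}
A \emph{$j$-fan} of $\cH$ is a pair $(T,S)$, where $T\in\cT_j(\cH)$ and $S$ is an $s$-tuple in $N_\cH(T)$. For nonempty $K\subseteq[r]\setminus\{j\}$, its \emph{$K$-width} is $|N_\cH(T\setminus V_K;S)|$. We say that $\cH$ is \emph{$(j,K)$-rich} if it has $\gtrsim|\cG|D_j^{s-1}$ $j$-fans of $K$-width $\gtrsim m_jn^{|K|-1}$.
\end{dfn}

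If $\cH\subseteq\cH_0$, then the $\{k\}$-width of a fan is at most $D_k$. Hence
\begin{equation}\label{eq:width}
\text{if $\cH$ is $(j,\{k\})$-rich, then }m_j\lesssim D_k.
\end{equation}
The next lemma says that a large hypergraph is rich in all directions but one.

\begin{lem}\label{lem:rich}
For every large $\cH$ there is a map $\varphi:[r]\to[r]$ without fixed points such that $\cH$ is $(j,K)$-rich for every $j\in[r]$ and every nonempty $K\subseteq[r]\setminus\{j,\varphi(j)\}$.
\end{lem}

We call such a map a \emph{root map} of $\cH$. The following definition describes the sets $A$ from the sketch.

\begin{dfn}
Let $i\ne j$ and $0<\lambda\le1$. We say that $\cH$ is \emph{$(j,i,\lambda)$-anchored} if there is $\mu\gtrsim mn^{r-3}$ with the following property. For each $T\in\cT_j(\cH)$, with $x=T\cap V_i$, there is a family $A_T$ of $(r-2)$-sets such that
\[
|N_\cG(\{x,v\})\cap A_T|\ge\max\{\lambda|A_T|,\mu\}\qquad\text{for every }v\in N_\cH(T).
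\]
\end{dfn}

Since the left-hand side is measured in $\cG$, this property is inherited by subgraphs of $\cH$. Our last two lemmas bound $\lambda$ from below and from above.

\begin{lem}\label{lem:anchor}
Let $i,j,k$ be distinct, and let $\cH$ be large and $(j,[r]\setminus\{i,j\})$-rich. Then $\cH$ has a large $(j,i,\lambda)$-anchored subgraph, for some $\lambda$ with
\[
\lambda^{s-1}\gtrsim m_j/D_k.
\]
If $r=3$ and $\cH$ is also $(k,\{j\})$-rich, then we can require in addition that $\lambda\gtrsim m_k/D_j$.
\end{lem}

\begin{lem}\label{lem:key}
If a large hypergraph is both $(j,i,\lambda)$-anchored and $(i,\{j\})$-rich, then $\lambda^{s-1}m\lesssim\theta_j$.
\end{lem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Every $r$-uniform hypergraph has an $r$-partite subgraph containing a proportion $r!/r^r$ of its edges. After adding isolated vertices, we may therefore work with $\cG$ as in Section~\ref{sec:prelim}. As $|\cG|=n^{r-2/s}m^{1/s}$, it suffices to prove that
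\begin{equation}\label{eq:goal}
m\lesssim n^{\frac{s-2}{2(s-1)}},\qquad\text{and}\qquad m\lesssim n^{\frac{(s-1)(s-2)}{2(s-1)^2+1}}\ \text{ if }r=3.
\end{equation}
Both bounds are trivial if $m<1$, so the standing assumption $m\ge1$ is harmless.

Since $r$ is odd, a map $\varphi:[r]\to[r]$ without fixed points is not an involution. Hence there are distinct $j,i,k$ with $\varphi(j)=i$ and $\varphi(i)=k$. Fix one such triple for each $\varphi$. If $\varphi(k)=j$, so that the three indices form a cycle, rotate their names to ensure that $\theta_k\le\theta_j$.

We construct large hypergraphs $\cH_0\supseteq\cH_1\supseteq\dots\supseteq\cH_L$, where $L=r^r$. Given $\cH_\ell$, let $\varphi_\ell$ be one of its root maps and let $j,i,k$ be the triple fixed for $\varphi_\ell$. Then $\cH_\ell$ is $(j,[r]\setminus\{i,j\})$-rich. Let $\cH_{\ell+1}$ be the $(j,i,\lambda_\ell)$-anchored subgraph given by Lemma~\ref{lem:anchor}, using its last assertion whenever it applies.

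There are $\ell<\ell'\le L$ with $\varphi_\ell=\varphi_{\ell'}$. Call this map $\varphi$, let $j,i,k$ be its triple, and put $\lambda=\lambda_\ell$. The hypergraph $\cH_{\ell'}$ is $(j,i,\lambda)$-anchored because it is contained in $\cH_{\ell+1}$. It is $(i,\{j\})$-rich because $j\notin\{i,\varphi(i)\}$. By Lemma~\ref{lem:key},
\begin{equation}\label{eq:key}
\lambda^{s-1}m\lesssim\theta_j.
\end{equation}
Substituting $\lambda^{s-1}\gtrsim m_j/D_k=\theta_j^{s-1}m/(\theta_kD)$ gives
\begin{equation}\label{eq:first}
m^2\theta_j^{s-2}\lesssim\theta_kD.
\end{equation}

\medskip\noindent\emph{Case 1: $\varphi(k)=j$.}
Here $\theta_k\le\theta_j$. As $s\ge3$ and $\theta_j\gtrsim1$, inequality \eqref{eq:first} gives $m^2\lesssim D$. By \eqref{eq:parameters}, we get $m^{2s}\lesssim mn^{s-2}$, so $m\lesssim n^{(s-2)/(2s-1)}$. This implies both bounds in \eqref{eq:goal}.

\medskip\noindent\emph{Case 2: $\varphi(k)\ne j$.}
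Now $\cH_\ell$ is $(k,\{j\})$-rich, so \eqref{eq:width} gives $\theta_k^{s-1}m\lesssim\theta_jD$. Raising \eqref{eq:first} to the power $s-1$, we obtain
\[
m^{2(s-1)}\theta_j^{(s-1)(s-2)}\lesssim\theta_k^{s-1}D^{s-1}\lesssim\theta_jD^s/m=\theta_jn^{s-2}.
\]
Since $(s-1)(s-2)\ge1$ and $\theta_j\gtrsim1$, the first bound in \eqref{eq:goal} follows.

Suppose further that $r=3$, and write $\sigma=s-1\ge2$. Lemma~\ref{lem:anchor} and \eqref{eq:first} give
\[
\lambda\gtrsim\frac{\theta_k^{\sigma}m}{\theta_jD}\gtrsim\frac{m^{2\sigma+1}\theta_j^{\sigma^2-\sigma-1}}{D^{\sigma+1}}=\frac{m^{2\sigma}\theta_j^{\sigma^2-\sigma-1}}{n^{\sigma-1}}.
\]
Inserting this in \eqref{eq:key} yields
\[
m^{2\sigma^2+1}\,\theta_j^{\sigma^3-\sigma^2-\sigma-1}\lesssim n^{\sigma(\sigma-1)}.
\]
The exponent of $\theta_j$ is positive for $\sigma\ge2$, so the second bound in \eqref{eq:goal} follows.
\end{proof}

\section{Proof of lemmas}\label{sec:lemmas}

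\subsection{Finding rich subgraphs}

\begin{proof}[\bf Proof of Lemma~\ref{lem:regular}]
Classify the edges $e\in\cG$ by the vector $\big(\lceil\log_2d_\cG(e\setminus V_j)\rceil\big)_{j\in[r]}$. There are at most $(2+\log_2n)^r$ classes, and we let $\cH_0$ be a largest one. For suitable powers of two $D_1,\dots,D_r$, we then have $D_j/2<d_\cG(T)\le D_j$ for all $T\in\cT_j(\cH_0)$. For fixed $j$ these degrees sum to at most $|\cG|$, so $|\cT_j(\cH_0)|\le2|\cG|/D_j$. Finally, $|\cH_0|\le n^{r-1}D_j$ shows that $D_j\gtrsim D$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:rich}]
Fix $j$. By Lemma~\ref{lem:regular}, the mean $a$ of $d_\cH(T)$ over $T\in\cT_j(\cH)$ satisfies $a\gtrsim D_j\gtrsim n^{1/3}$. In particular $a\ge2s$. By \eqref{eq:convex}, the number of $j$-fans is at least $2^{-s}|\cH|a^{s-1}\gtrsim|\cG|D_j^{s-1}$.

In every fan $(T,S)$, the set $T$ contains a root of $S$. Hence there is an index $i\ne j$ such that the family $\mathcal F$ of $j$-fans in which $T\cap V_i$ is a root of $S$ has size $|\mathcal F|\gtrsim|\cG|D_j^{s-1}$. Set $\varphi(j)=i$.

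Let $K\subseteq[r]\setminus\{i,j\}$ be nonempty, and group the members of $\mathcal F$ according to the pair $(T\setminus V_K,S)$. There are at most $n^s$ choices for $S$, then fewer than $rt$ choices for $T\cap V_i$, and then at most $n^{r-2-|K|}$ choices for the rest of $T\setminus V_K$. So at least half of the fans in $\mathcal F$ lie in groups of size at least
\[
\frac{|\mathcal F|}{2rt\,n^{s+r-2-|K|}}\gtrsim\frac{pn^r(\theta_jpn)^{s-1}}{n^{s+r-2-|K|}}=m_jn^{|K|-1}.
\]
The $K$-width of a fan is at least the size of its group, so $\cH$ is $(j,K)$-rich.
\end{proof}

\subsection{Finding anchored subgraphs}

\begin{proof}[\bf Proof of Lemma~\ref{lem:anchor}]
By richness, there are $\mu\gtrsim m_jn^{r-3}$ and a family of $\gtrsim|\cG|D_j^{s-1}$ $j$-fans $(T,S)$ with $|N_\cH(T\cap V_i;S)|\ge\mu$. Put
\[
\lambda=\Big(\frac{\mu}{n^{r-3}D_k}\Big)^{1/(s-1)},\qquad\text{so that}\quad\lambda^{s-1}\gtrsim m_j/D_k.
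\]
Consider one of these fans. Write $S=(v_1,\dots,v_s)$, $x=T\cap V_i$ and $P_\ell=N_\cH(x;v_1,\dots,v_\ell)$. Then $|P_1|\le n^{r-3}D_k$ and $|P_s|\ge\mu$. Hence $\lambda\le1$, and for some $\ell\in\{2,\dots,s\}$ we have
\begin{equation}\label{eq:step}
|P_\ell|\ge\max\{\lambda|P_{\ell-1}|,\mu\}.
\end{equation}
Fix a value of $\ell$ for which \eqref{eq:step} holds for at least a proportion $1/(s-1)$ of the family, and call those fans \emph{good}.

Suppose that $T$ occurs in a good fan. For each sequence $(v_1,\dots,v_{\ell-1})$, consider the set of vertices $v_\ell$ such that $(T,(v_1,\dots,v_s))$ is good for some $v_{\ell+1},\dots,v_s$. Choose a sequence for which this set is largest, call the set $B_T$, and put $A_T=N_\cH(T\cap V_i;v_1,\dots,v_{\ell-1})$. Since $d_\cH(T)\le D_j$, the set $T$ occurs in at most $D_j^{s-1}|B_T|$ good fans. Therefore $\sum_T|B_T|\gtrsim|\cG|$, and the edges $T\cup\{v\}$ with $v\in B_T$ form a large subgraph. By \eqref{eq:step}, it is $(j,i,\lambda)$-anchored.

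Now suppose that $r=3$ and that $\cH$ is also $(k,\{j\})$-rich. We construct a second large subgraph which is $(j,i,\lambda')$-anchored with $\lambda'\gtrsim m_k/D_j$. Taking whichever of the two subgraphs has the larger parameter then completes the proof.

Choose $w\gtrsim m_k$ such that $\gtrsim|\cG|D_k^{s-1}$ $k$-fans have $\{j\}$-width at least $w$. For $T=\{x,y\}\in\cT_j(\cH)$, where $x\in V_i$ and $y\in V_k$, now define
\[
A_T=\{y'\in V_k:|N_\cH(x;y,y')|\ge w\}.
\]
The link of $x$ in $\cH$ contains at most $D_jD_k$ walks of length two starting at $y$, so $|A_T|\le D_jD_k/w$. For an edge $e=\{x,y,v\}\in\cH$ with $v\in V_j$, put
\[
h(e)=|N_\cH(\{x,v\})\cap A_{\{x,y\}}|\le D_k.
\]
If the $k$-fan $(\{x,v\},(y_1,\dots,y_s))$ has $\{j\}$-width at least $w$, then $y_2$ is counted by $h(\{x,y_1,v\})$. There are at most $D_k^{s-2}$ choices for $y_3,\dots,y_s$, so $\sum_eh(e)\gtrsim|\cG|D_k$.

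Let $\mu'=\sum_eh(e)/(2|\cG|)$, so that $\mu'\gtrsim D_k$. The edges with $h(e)\ge\mu'$ contribute at least half of the sum, and each contributes at most $D_k$. They therefore form a large subgraph. Each of them satisfies $h(e)\ge\lambda'|A_{e\setminus V_j}|$, where
\[
\lambda'=\frac{\mu'w}{D_jD_k}\gtrsim\frac{m_k}{D_j}.
\]
Here $\lambda'\le1$, since $\mu'\le D_k$ and $w\le D_j$. Finally, $\cH$ is $(j,\{k\})$-rich by hypothesis, so \eqref{eq:width} gives $\mu'\gtrsim D_k\gtrsim m$. Thus the subgraph is $(j,i,\lambda')$-anchored.
\end{proof}

\subsection{Counting complete bipartite graphs in links}

We need one counting lemma for bipartite graphs.

\begin{lem}\label{lem:bipartite}
Let $\lambda,\mu,h>0$. Consider a bipartite graph with parts $U$ and $A$ in which every vertex of $U$ has degree at least $\max\{\lambda|A|,\mu\}$. If $\lambda|U|\ge2s$ and $\lambda^{s-1}\mu\ge2^{s+1}h$, then at least $2^{-s-1}\lambda^{s-1}|U|^s$ sequences of $s$ distinct vertices of $U$ have $h$ or more common neighbours.
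\end{lem}

\begin{proof}
Delete edges until every vertex of $U$ has degree exactly $\delta=\lceil\max\{\lambda|A|,\mu\}\rceil$. The mean degree in $A$ is now $\delta|U|/|A|\ge2s$. By \eqref{eq:convex}, the number of pairs consisting of a sequence and a common neighbour is at least
\[
|A|\Big(\frac{\delta|U|}{2|A|}\Big)^s\ge2^{-s}\delta\lambda^{s-1}|U|^s.
\]
Sequences with fewer than $h$ common neighbours account for at most $h|U|^s$ pairs, which is at most half of the right-hand side. Every other sequence accounts for at most $\delta$ pairs.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:key}]
Let $\cH$ be the hypergraph, and let $\mu\gtrsim mn^{r-3}$ and the families $A_T$ witness that it is anchored. By richness, there is $w\gtrsim m$ such that $\gtrsim|\cG|D_i^{s-1}$ $i$-fans have $\{j\}$-width at least $w$. We may assume that
\[
\lambda^{s-1}\mu\ge2^{s+1}rtn^{r-3}\qquad\text{and}\qquad\lambda w\ge2s,
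\]
since otherwise $\lambda^{s-1}m\lesssim1\lesssim\theta_j$ and we are done.

Let $R$ be an $(r-2)$-set with one vertex in each part other than $V_i$ and $V_j$. Let $W\subseteq V_j$ be arbitrary, and for $x\in V_i$ put $U_x=W\cap N_\cH(R\cup\{x\})$. Suppose that $|U_x|\ge w$. Join $v\in U_x$ to $Q\in A_{R\cup\{x\}}$ whenever $Q\cup\{x,v\}\in\cG$, and apply Lemma~\ref{lem:bipartite} to this graph with $h=rtn^{r-3}$. In view of \eqref{eq:forced}, the vertex $x$ is a root of at least $2^{-s-1}\lambda^{s-1}|U_x|^s$ of the $s$-tuples in $W$. Summing over $x$ and using \eqref{eq:roots}, we obtain
\begin{equation}\label{eq:moment}
\sum_{x\in V_i:\ |U_x|\ge w}|U_x|^s\le2^{s+1}rt\,\lambda^{1-s}|W|^s.
\end{equation}

For $1\le\ell\le s$, define
\[
M_\ell=\sum|N_\cH(R;x_1,\dots,x_\ell)|^s,
\]
where the sum runs over all $R$ as above and all $(x_1,\dots,x_\ell)\in V_i^\ell$ with $|N_\cH(R;x_1,\dots,x_\ell)|\ge w$. If $\ell\ge2$ and $(R,x_1,\dots,x_\ell)$ contributes to $M_\ell$, then $(R,x_1,\dots,x_{\ell-1})$ contributes to $M_{\ell-1}$. Applying \eqref{eq:moment} with $W=N_\cH(R;x_1,\dots,x_{\ell-1})$ therefore gives $M_\ell\le2^{s+1}rt\,\lambda^{1-s}M_{\ell-1}$. Since
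\[
M_1\le\sum_{T\in\cT_j(\cH)}d_\cH(T)^s\le|\cG|D_j^{s-1},
\]
it follows that $M_s\lesssim\lambda^{-(s-1)^2}|\cG|D_j^{s-1}$.

On the other hand, an $s$-tuple $S$ in $V_i$ and a set $R$ belong to exactly $|N_\cH(R;S)|$ $i$-fans $(T,S)$ with $T\setminus V_j=R$, and this number is the $\{j\}$-width of each of them. Hence every $i$-fan of $\{j\}$-width at least $w$ contributes at least $w^{s-1}$ to $M_s$, and
\[
M_s\gtrsim|\cG|D_i^{s-1}w^{s-1}.
\]
Comparing the two estimates and taking $(s-1)$th roots gives $\lambda^{s-1}wD_i\lesssim D_j$. As $w\gtrsim m$ and $D_i\gtrsim D$, we conclude that $\lambda^{s-1}m\lesssim\theta_j$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

The construction for even $r$ in \cite{BGJS} matches the parts in pairs and imposes one equation on a sum of functions of the pairs. We do the same with the first $r-1$ parts and attach the last part to the first. A vertex of the last part has a short coordinate $u$, which interacts with the first part, and a coordinate $v$, which the equation determines.

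The functions come from Bukh's random algebraic method \cite{B}. We use the following consequence of the Lang--Weil bound.

\begin{lem}[{\cite[Lemma 2.7]{BC}}]\label{lem:dichotomy}
For every $\Delta$ there is $C$ such that the following holds for all sufficiently large prime powers $q$. Take at most $\Delta$ polynomials over $\F_q$, in at most $\Delta$ variables and of degree at most $\Delta$. Then the number of their common zeros with coordinates in $\F_q$ is either at most $C$ or at least $q/2$.
\end{lem}

\begin{lem}\label{lem:maps}
For every $s\ge3$ there is $C=C(s)$ such that, for every sufficiently large prime $q$, there are maps $f:\F_q^s\times\F_q^s\to\F_q^2$ and $g:\F_q^s\times\F_q^{s-2}\to\F_q^2$ with the following property. For all distinct $a_1,\dots,a_s\in\F_q^s$, all distinct $u_1,\dots,u_s\in\F_q^{s-2}$ and all $v_1,\dots,v_s\in\F_q^2$, each of the sets
\begin{align*}
W_1&=\{(b,u)\in\F_q^s\times\F_q^{s-2}:\ f(a_\ell,b)+g(a_\ell,u)\text{ is the same for all }\ell\in[s]\},\\
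W_2&=\{b\in\F_q^s:\ f(a_\ell,b)\text{ is the same for all }\ell\in[s]\},\\
W_3&=\{b\in\F_q^s:\ f(b,a_\ell)\text{ is the same for all }\ell\in[s]\},\\
W_4&=\{b\in\F_q^s:\ g(b,u_\ell)-v_\ell\text{ is the same for all }\ell\in[s]\}
\end{align*}
has at most $C$ elements.
\end{lem}

\begin{proof}
Put $M=s^2+1$ and $\Delta=sM$. Let the four coordinate functions of $f$ and $g$ be independent, uniformly random polynomials of degree at most $\Delta$. By interpolation, the values of such a polynomial at any $\Delta$ or fewer distinct points are independent and uniform.

Fix the parameters $a_\ell,u_\ell,v_\ell$, and let $W$ be one of the four sets. Expand $\mathbb E|W|^M$ as the sum, over all sequences of $M$ points of the ambient space, of the probability that all the terms lie in $W$. For $W_2,W_3,W_4$, call a term \emph{new} if it has not appeared earlier in the sequence. For $W_1$, call a term $(b,u)$ new if at least one of $b$ and $u$ has not appeared earlier.

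The condition that a new term lies in $W$ involves the values of $f$, or of $g$, at $s$ distinct points not used by any earlier term. Each polynomial is evaluated at no more than $sM=\Delta$ points in total. So, conditionally on the earlier terms lying in $W$, a new term lies in $W$ with probability exactly $q^{-2(s-1)}$. There are at most $q^{2s-2}$ choices for a new term, and at most $M^2$ choices for any other term. Hence
\[
\mathbb E|W|^M\le(1+M^2)^M.
\]

The set $W$ is defined by $2(s-1)$ polynomials of degree at most $\Delta$ in at most $2s-2$ variables. With $C$ from Lemma~\ref{lem:dichotomy}, Markov's inequality gives
\[
\mathbb P(|W|>C)\le\mathbb P(|W|\ge q/2)=O_s(q^{-M}).
\]
Each of the four sets depends on at most $q^{s^2}$ choices of parameters. Since $M>s^2$, the union bound completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
Take $C,q,f,g$ from Lemma~\ref{lem:maps} and let $t>C$. Let $V_1,\dots,V_{r-1}$ be disjoint copies of $\F_q^s$, and let $V_r$ be a copy of $\F_q^{s-2}\times\F_q^2$. Vertices $x_j\in V_j$ for $j<r$ and $(u,v)\in V_r$ form an edge if
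\begin{equation}\label{eq:construction}
v=f(x_1,x_2)+f(x_3,x_4)+\dots+f(x_{r-2},x_{r-1})+g(x_1,u).
\end{equation}
This hypergraph has $rq^s$ vertices and exactly $q^{sr-2}$ edges.

Suppose that it contains a copy of $K^{(r)}_{s,t}$ with sets $Y,X_1,\dots,X_t$. All vertices of $Y$ lie in the part $V_j$ that $X_1$ misses. For each $X_i$, compare the $s$ equations \eqref{eq:construction} obtained from the vertices of $Y$.
\begin{itemize}
\item If $j=1$, the pair $(x_2,u)$ coming from $X_i$ lies in the set $W_1$ determined by $Y$.
\item If $2\le j\le r-1$, then $x_j$ occurs in only one summand. The other argument of that summand, which is a vertex of $X_i$, lies in the set $W_2$ (for odd $j$) or $W_3$ (for even $j$) determined by $Y$.
\item If $j=r$, write $Y=\{(u_\ell,v_\ell):\ell\in[s]\}$. The $u_\ell$ are distinct, because $X_1$ and $u_\ell$ determine $v_\ell$. The vertex $x_1$ of $X_i$ lies in the corresponding set $W_4$.
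\end{itemize}
As $X_1,\dots,X_t$ are disjoint, in each case one of the sets in Lemma~\ref{lem:maps} has at least $t>C$ elements, a contradiction.

For large $n$, Bertrand's postulate provides a prime $q$ with $\frac12(n/r)^{1/s}\le q\le(n/r)^{1/s}$. Adding isolated vertices, we obtain $\ex(n,K^{(r)}_{s,t})\ge q^{sr-2}=\Omega_{r,s}(n^{r-2/s})$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:lower} establishes the lower bound in the conjecture of Xu, Zhang and Ge for odd $r$ and large $t$. It remains open whether
\[
\ex(n,K^{(r)}_{s,t})=O_{r,s,t}\big(n^{r-\frac2s}\big)\qquad\text{for odd }r\ge 3\text{ and }s\ge3,
\]
even when $r=s=3$. It would already be interesting to decide whether $s\cdot\varepsilon^*(r,s)\to1$ as $s\to\infty$.

The main loss in our argument is the factor $\lambda^{s-1}$ in Lemma~\ref{lem:key}. Without it, and with all $\theta_j$ equal to one, that lemma would read $m\lesssim1$, which is the conjectured bound up to logarithms. The factor arises because we need $s$-tuples rooted at $x$ inside a subset $U_x$ of a neighbourhood, and the $s$-tuples of that subset need not be typical of the whole neighbourhood. It cannot be removed from Lemma~\ref{lem:bipartite}, as a disjoint union of $1/\lambda$ equal complete bipartite graphs shows. A proof of the conjecture along these lines would have to exclude such structures on the particular sets $U_x$ that arise as common neighbourhoods in links.

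\begin{thebibliography}{99}

\bibitem{BGJS} D. Brada\v{c}, L. Gishboliner, O. Janzer and B. Sudakov, Asymptotics of the hypergraph bipartite Tur\'an problem, \emph{Combinatorica} 43 (2023); arXiv:2203.05497.

\bibitem{B} B. Bukh, Random algebraic construction of extremal graphs, \emph{Bull. Lond. Math. Soc.} 47 (2015), 939--945.

\bibitem{BC} B. Bukh and D. Conlon, Rational exponents in extremal graph theory, \emph{J. Eur. Math. Soc.} 20 (2018), 1747--1757; arXiv:1506.06406.

\bibitem{E} P. Erd\H{o}s, Problems and results in combinatorial analysis, in \emph{Proceedings of the Eighth Southeastern Conference on Combinatorics, Graph Theory and Computing}, 1977, 3--12.

\bibitem{EJM} B. Ergemlidze, T. Jiang and A. Methuku, New bounds for a hypergraph bipartite Tur\'an problem, \emph{J. Combin. Theory Ser. A} 176 (2020), 105299.

\bibitem{FS} J. Fox and B. Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011), 68--99.

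\bibitem{F} Z. F\"uredi, Hypergraphs in which all disjoint pairs have distinct unions, \emph{Combinatorica} 4 (1984), 161--168.

\bibitem{HMY} H. Huang, J. Ma and T. Yang, Extremal hypergraphs without generalized 4-cycles, arXiv:2609.37744.

\bibitem{MY} J. Ma and T. Yang, A hypergraph bipartite Tur\'an problem with odd uniformity, arXiv:2403.04318.

\bibitem{MV} D. Mubayi and J. Verstra\"ete, A hypergraph extension of the bipartite Tur\'an problem, \emph{J. Combin. Theory Ser. A} 106 (2004), 237--253.

\bibitem{XZG} Z. Xu, T. Zhang and G. Ge, Some extremal results on hypergraph Tur\'an problems, \emph{Sci. China Math.} (2021); arXiv:1905.01685.

\bibitem{Z} L. Zhang, Extremal 3-uniform hypergraphs without generalized 4-cycles, arXiv:2610.34038.

\end{thebibliography}

\end{document}
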